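\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Sbar}{\overline{S}}

\title{Deterministic Online Vertex-Connectivity Network Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online vertex-connectivity survivable network design (VC-SNDP), pairs of vertices arrive one at a time, each asking for up to $k$ internally disjoint paths, and edges must be bought irrevocably to provide them. Long, Mahabadi, and Tarnawski recently handled augmentation by one and the case $k=2$, and asked whether the general problem has a polynomial-time $\poly(k,\log n)$-competitive algorithm.

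We give such an algorithm. It is \emph{deterministic}, it meets every requirement exactly, and its competitive ratio is $O(k^4\log^2 k\cdot\log^2 n\cdot\log(k\log n))$. For fixed $k$ this is $O(\log^2 n\log\log n)$, against a lower bound of $\Omega(\log n)$. The result appears to be new even for edge connectivity, where the known algorithm for general $k$ is randomized and $O(k\log^3 n)$-competitive.

The guarantee extends to requests that name an arbitrary set of $k$ failed vertices and edges. With ratio $O(k^4\log^2k\cdot\log^3 n)$, it also holds when the graph itself is revealed online. The proof uses no tree embedding and no structure theory of minimum cuts.
\end{abstract}

\section{Introduction}\label{sec:intro}

Survivable network design asks for a cheapest subgraph in which prescribed pairs of vertices are joined by prescribed numbers of disjoint paths. In the online version the pairs arrive over time and purchases are permanent. When the paths need only be edge-disjoint, Gupta, Krishnaswamy, and Ravi~\cite{GKR} gave a randomized $O(k\log^3n)$-competitive algorithm, where $k$ is the largest requirement. Their approach rests on a random spanning tree, which $k$ edge failures break into at most $k+1$ pieces. One vertex failure can break a tree into almost $n$ pieces, and the vertex-disjoint version has resisted these methods.

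Long, Mahabadi, and Tarnawski~\cite{LMT} made the first progress for arbitrary pairs. They gave an $O((k+\log n)\log n)$-competitive algorithm for raising pairs to connectivity $k+1$ when a $k$-connected spanning subgraph is free, and a randomized $\widetilde O(\log^3n)$-competitive algorithm for requirements in $\{1,2\}$. They left open augmentation by more than one, and they singled out a $\poly(k,\log n)$ ratio for the general problem as the main goal.

\paragraph{The problem.}
\begin{definition}[Online VC-SNDP]\label{def:vc}
We are given a simple undirected graph $G=(V,E)$ on $n$ vertices with costs $c:E\to\mathbb Q_{\ge0}$. Demands $(s,t,\rho)$ with $s\ne t$ and $\rho\le k$ arrive online, and each is feasible in $G$. After a demand arrives, the purchased edges must contain $\rho$ internally vertex-disjoint $s$-$t$ paths.
\end{definition}

We solve a more general problem, in which the failures are named explicitly.

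\begin{definition}[Online Fault-Tolerant Connection, OFTC]\label{def:oftc}
The graph and costs are as above. A \emph{request} is a triple $(s,t,Q)$, where $Q\subseteq(V\setminus\{s,t\})\cup E$, $|Q|\le k$, and $G-Q$ has an $s$-$t$ path. After the request arrives, the purchased edges must contain an $s$-$t$ path that avoids $Q$.
\end{definition}

In both problems, $\OPT$ is the least cost of an edge set serving the whole sequence.

\paragraph{Results.}
\begin{theorem}[Main result]\label{thm:main}
OFTC and online VC-SNDP have deterministic polynomial-time algorithms with competitive ratio
\[
O\bigl(k^4\log^2k\cdot\log^2n\cdot\log(k\log n)\bigr).
\]
So do the edge-connectivity and element-connectivity versions of online SNDP.
\end{theorem}

Edges of cost zero are allowed, so Theorem~\ref{thm:main} covers augmentation of any initial graph by any amount. It therefore answers the first two open questions of~\cite{LMT}. For $k=2$ it replaces their randomized $\widetilde O(\log^3n)$ bound by a deterministic $O(\log^2n\log\log n)$ bound. Since the algorithm is deterministic, the adversary may adapt to its purchases.

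The ratio has to grow with both parameters. Online Steiner tree forces $\Omega(\log n)$~\cite{IW}, and for unbounded $k$ the ratio is at least $2^{\Omega(\sqrt{\log n})}$~\cite{LN,HLMT,LMT}. We do not claim that our exponents are optimal. In particular, the bounds of~\cite{GKR,LMT} depend more mildly on $k$ in the cases they cover.

The algorithm does not need to see the graph in advance. Suppose vertices and edges may appear between requests, and that both the algorithm and the optimum must serve each request with edges present at its arrival.

\begin{theorem}[Unknown graph]\label{thm:unknown}
In this model, all the problems of Theorem~\ref{thm:main} have deterministic polynomial-time $O(k^4\log^2k\cdot\log^3n)$-competitive algorithms, where $n$ is the final number of vertices.
\end{theorem}

\paragraph{Organization of the paper.}
Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:overview} outlines the proof. Section~\ref{sec:prelim} sets up notation. Section~\ref{sec:unit} presents and analyzes the algorithm for unit costs, and Section~\ref{sec:general} derives the two theorems from it. Section~\ref{sec:open} lists open questions.

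\subsection{Related Work}\label{sec:related}

\paragraph{Online edge connectivity.}
Steiner tree and Steiner forest have competitive ratio $\Theta(\log n)$~\cite{IW,BC}. Naor, Umboh, and Williamson~\cite{NUW} obtained a deterministic $O(\log n)$ ratio for weighted tree augmentation, and from it a randomized $\widetilde O(\log^2n)$ ratio for SNDP with $k=2$. They asked whether the bound of~\cite{GKR} can be improved in general. Augmenting a $k$-edge-connected graph by one was studied by Garg and Subramanian~\cite{GS} and settled by Garg, Hommelsheim, and Lindermayr~\cite{GHL}. Polylogarithmic ratios are also known if requirements may be missed by a factor of $2+\varepsilon$~\cite{DEHLS} or, with randomization, $1+\varepsilon$~\cite{HS}. We know of no earlier deterministic $\poly(k,\log n)$-competitive algorithm that meets general edge-connectivity requirements exactly.

\paragraph{Vertex connectivity and non-uniform failures.}
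Besides~\cite{LMT}, the online result closest to ours is the bicriteria single-source algorithm of Naor, Panigrahi, and Singh~\cite{NPS}. Offline, Chuzhoy and Khanna~\cite{CK} gave an $O(k^3\log n)$-approximation for VC-SNDP. OFTC is an online form of the bulk-robust model of Adjiashvili, Stiller, and Zenklusen~\cite{ASZ}; see also Chekuri and Jain~\cite{CJ}.

\paragraph{Sources of the techniques.}
Our weight update is the one used in online covering~\cite{AAABN}. Sampling vertices at rate about $1/k$ to neutralize failures comes from~\cite{CK} and from fault-tolerant spanners~\cite{DK,BP}; here it appears only inside a potential function. Telescoping ratios of ball sizes across scales is the idea behind the analysis of Fakcharoenphol, Rao, and Talwar~\cite{FRT}.

\section{Technical Overview}\label{sec:overview}

By subdividing edges we may assume unit costs and vertex failures only. Consider an unserved request $(s,t,Q)$, and let $S$ be the component of $s$ in the purchased graph after $Q$ is removed. For every scale $r=1,2,4,\dots$ the algorithm keeps tokens on some vertices, called \emph{terminals}. A token is a licence to buy a few paths of length $O(r)$.

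\subsection{Buying Bundles}
The only purchase we ever make is a \emph{bundle}. It consists of $K=\widetilde\Theta(k^2)$ short paths from terminals inside $S$ to terminals outside $S$, and the paths are disjoint except where tokens permit sharing. The Bundle Lemma says that the total number of such paths is $O(k\log k)$ per token, however different bundles overlap. Its potential function picks a set of extra terminals, pays for them, deletes most terminals at random, and measures how fragmented the purchased graph becomes. Vertices whose failure leaves many components need no separate treatment.

\subsection{Trapping the Optimum}
When no bundle exists, flow duality gives tolls on the vertices, of total about $Kr$ at scale $r$, that obstruct all short crossing paths between terminals. A vertex is \emph{trapped} at scale $r$ if it is close to $s$, to $t$, or to a large toll, but has no cheap route to a terminal. The Trapping Lemma shows that every $s$-$t$ path avoiding $Q$ contains many trapped vertices. This applies in particular to the path of the optimum.

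We therefore raise multiplicative weights around the trapped vertices. When these weights become large, they pay for new tokens nearby. A load-balancing argument shows that the same weight pays only $O(k)$ times.

\subsection{Sharing Information Across Scales}
A vertex of the optimum can be trapped for $O(r\log n)$ updates at each scale $r$. This already gives a ratio of $\poly(k)\log^3n$. To do better, we show that the $\log n$ at scale $r$ can be replaced by the logarithm of the ratio between the sizes of two neighborhoods of the vertex. These ratios would telescope if the graph were static, but each request cuts the neighborhoods differently. We average the failures and tolls over time, and show that those of a coarse scale rarely interfere with a much finer scale.

\section{Preliminaries}\label{sec:prelim}

Logarithms are base $2$. For a path or walk $P$, we write $|P|$ for its number of vertices. For a function $g$ on vertices, $g(P)$ and $g(A)$ denote its sum along $P$ and over a set $A$. We assume that an upper bound $k$ with $2\le k\le n^2$ is known. Otherwise we can restart whenever a guess for $k$ doubles, which costs a constant factor.

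Let $h$ be the least integer $h\ge1$ with $2^h\ge16k^2(h+1)$, and put
\[
K:=2^h,\qquad \Gamma:=100K .
\]
Thus $h=O(\log k)$ and $\Gamma=O(k^2\log k)$. The only outside results used in the proofs are Menger's theorem and the standard facts that minimum-cost flow with integral capacities has integral optima and that primal and dual optima can be computed in polynomial time.

\section{The Algorithm for Unit Costs}\label{sec:unit}

In this section the input is a graph $H=(V,E)$ with at most $N$ vertices, where $N\ge k$, and every failure set $Q$ consists of vertices. Let $O\subseteq V$ be any set such that $H[O]-Q$ has an $s$-$t$ path for every request $(s,t,Q)$. The algorithm does not know $O$.

\begin{theorem}\label{thm:unit}
A deterministic algorithm serves every request in $\poly(N)$ time and buys
\[
O\bigl(k^4\log^2k\cdot\log^2N\cdot\log(k\log N)\bigr)\cdot|O|
\]
edges in total. If $H$ grows between requests, the same algorithm buys $O(k^4\log^2k\cdot\log^3N)\cdot|O|$ edges.
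\end{theorem}

\subsection{Tokens, Tolls, and the Algorithm}\label{ssec:alg}

A \emph{scale} is a power of two $r$ with $1\le r\le N$. There are $L=\lfloor\log N\rfloor+1$ scales.

\paragraph{State.}
The algorithm maintains the set $F$ of purchased edges. For each scale $r$ it also maintains a \emph{mass} $y_r(v)\ge0$ on every vertex, initially zero, and a collection $\Tcal_r$ of rooted trees in $H$, initially empty. These trees are not purchased. In every tree of $\Tcal_r$, each path to the root will have at most $9r$ vertices.

At scale $r$, a vertex $v$ holds $\lfloor y_r(v)/r\rfloor$ \emph{tokens}, plus one for each tree of $\Tcal_r$ rooted at $v$. At scale $1$ it holds one more token if it is an endpoint of the current or an earlier request. Let $w_r(v)$ be the number of tokens of $v$ at scales $r$ and above. Put
\[
T_r:=\{v:w_r(v)\ge1\},\qquad \capa_r(v):=\max\{1,w_r(v)\}.
\]
We call $T_r$ the set of \emph{$r$-terminals}. The function $w_r$ only increases over time, and $w_r\le w_{r/2}$ for $r\ge2$.

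\paragraph{Bundles and tolls.}
Fix the current request $(s,t,Q)$. Let $S$ be the component of $s$ in $(V,F)-Q$, let $\Sbar=V\setminus(S\cup Q)$, and suppose that $t\in\Sbar$. An \emph{$r$-crossing} is a path in $H-Q$ from $T_r\cap S$ to $T_r\cap\Sbar$. An \emph{$r$-bundle} is a list of $K$ such paths, with repetition allowed, in which each path has at most $65r$ vertices and each vertex $v$ lies on at most $\capa_r(v)$ paths.

\begin{lemma}\label{lem:dual}
In polynomial time we can find either an $r$-bundle or a function $\tau_r:V\setminus Q\to\mathbb Q_{\ge0}$ such that $\sum_v\capa_r(v)\tau_r(v)\le65Kr$ and
\begin{equation}\label{eq:cross}
|P|+\tau_r(P)\ge65r\qquad\text{for every $r$-crossing }P.
\end{equation}
\end{lemma}
\begin{proof}
Maximize $\sum_P(65r-|P|)f_P$ over nonnegative flows $f$ on the $r$-crossings, subject to the vertex capacities $\capa_r$. After vertex splitting, this is a minimum-cost flow problem. If the optimum exceeds $65Kr$, an integral optimal flow has more than $K$ unit paths with $|P|<65r$, and any $K$ of them form a bundle. Otherwise, let $\tau_r$ be an optimal dual solution.
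\end{proof}

Inequality~\eqref{eq:cross} also holds for walks, since every walk contains a path with the same ends.

Now suppose that Lemma~\ref{lem:dual} returns a function $\tau_r$ at every scale. The \emph{toll} at scale $r$ is $\lambda_r:=\tau_r+\tau_{r/2}$, where $\tau_{1/2}=0$. Since $\capa_r\le\capa_{r/2}$ for $r\ge2$,
\begin{equation}\label{eq:budget}
\sum_{v\notin Q}\capa_r(v)\lambda_r(v)\le 97.5Kr\le(\Gamma-2)r .
\end{equation}
Let $d_r(u,v)$ be the minimum of $|P|+\lambda_r(P)$ over $u$-$v$ paths $P$ in $H-Q$.

\begin{definition}\label{def:trapped}
A vertex $v\notin Q$ is
\begin{itemize}
\item \emph{$r$-near} if $d_r(v,z)\le14r$ for some $z\in T_r\setminus Q$;
\item \emph{$r$-free} if every $u$ joined to $v$ by a path of $H-Q$ with at most $3r$ vertices satisfies $u\notin\{s,t\}$ and $d_r(v,u)\le4r$;
\item \emph{$r$-trapped} if it is neither $r$-near nor $r$-free.
\end{itemize}
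We say that $v$ \emph{reaches} $u$ if $H-Q$ has a $v$-$u$ path with at most $3r$ vertices whose toll, not counting $u$, is at most $r$. Let $X_r$ be the set of $r$-trapped vertices. The \emph{zone} $U_r\supseteq X_r$ is the set of vertices reached from $X_r$.
\end{definition}

These sets can be computed by shortest-path computations with a bound on the number of vertices. Every vertex on a path witnessing that $v$ reaches $u$ is itself reached from $v$.

\begin{lemma}\label{lem:zone}
The zone has the following properties.
\begin{enumerate}
\item[(a)] There are at most $\Gamma$ \emph{centers} in $U_r$ such that every vertex of $U_r$ is joined to a center by a path of $H[U_r]$ with at most $9r$ vertices.
\item[(b)] Every $r$-terminal in $U_r$ has toll greater than $r$.
\item[(c)] If a tree of $\Tcal_r$ avoids $Q$ and has total toll at most $r$, then it is disjoint from $U_r$.
\end{enumerate}
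\end{lemma}
\begin{proof}
(a) A vertex $v\in X_r$ is not free. Hence it starts a path of $H-Q$ with at most $3r$ vertices that has toll greater than $r$ or ends in $\{s,t\}$. Let $\pi_v$ be the shortest prefix of this path with toll greater than $r$, or the whole path if there is no such prefix. Then $v$ reaches all of $\pi_v$.

Take a maximal family of pairwise disjoint paths $\pi_v$. By~\eqref{eq:budget} it has at most $(\Gamma-2)+2$ members. Their first vertices are the centers. From $u\in U_r$, walk back to a trapped vertex $v$ that reaches $u$. Then follow $\pi_v$ until it meets a member of the family, and follow that member to its center.

(b), (c) Let $v\in X_r$ reach $u$. If $u$ is a terminal of toll at most $r$, then $d_r(v,u)\le5r$. If $u$ lies on a tree as in (c), with root $z$, then $d_r(v,z)\le(3r+r)+(9r+r)=14r$. Either way $v$ is $r$-near, a contradiction.
\end{proof}

\begin{lemma}\label{lem:plant}
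If $y_r(U_r)\ge52\Gamma r$, we can find at least $16\Gamma$ rooted trees in $H[U_r]$ with the following properties. Each path to a root has at most $9r$ vertices, the non-root vertices of each tree have total mass at least $r$, and no vertex is a non-root vertex of two of the trees.
\end{lemma}
\begin{proof}
A vertex $u\in U_r$ with $y_r(u)\ge r$ is a terminal with $y_r(u)\le2r\,w_r(u)$, and its toll exceeds $r$ by Lemma~\ref{lem:zone}(b). By~\eqref{eq:budget}, these vertices have total mass at most $2\Gamma r$. For the rest of the proof, treat their mass as zero.

Take a breadth-first forest of $H[U_r]$ grown from the centers. While some vertex has proper descendants of total mass at least $r$, choose a deepest such vertex $z$. The subtree of each child of $z$ has mass less than $2r$, so some of these subtrees together have mass in $[r,3r)$. Output the tree formed by $z$ and these subtrees, and remove the subtrees from the forest.

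At the end, less than $2r$ mass remains per center. So at least $(52-2-2)\Gamma r/(3r)=16\Gamma$ trees were output.
\end{proof}

\paragraph{The algorithm.}
On a request $(s,t,Q)$, while $t\notin S$, apply Lemma~\ref{lem:dual} at every scale and then perform the first applicable step.
\begin{enumerate}
\item \textbf{Buy.} If a bundle was found, add the edges of one bundle to $F$.
\item \textbf{Plant.} If $y_r(U_r)\ge52\Gamma r$ for some $r$, choose one such $r$ and add the trees of Lemma~\ref{lem:plant} to $\Tcal_r$.
\item \textbf{Raise.} For every scale $r$, every component $C$ of $H[U_r]$, and every $u\in C$, set
\[
y_r(u)\leftarrow\Bigl(1+\frac1r\Bigr)y_r(u)+\frac1{|C|}.
\]
\end{enumerate}
An execution of Step~3 is a \emph{round}. The analysis below applies to any finite initial part of the run. Let $\nu$ be the number of rounds in that part.

By Lemma~\ref{lem:zone}(a), $H[U_r]$ has at most $\Gamma$ components. So a round adds at most $52\Gamma+\Gamma$ mass at each scale, and
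\begin{equation}\label{eq:mass}
y_r(V)\le53\Gamma\nu .
\end{equation}
We will bound purchases by tokens, tokens by mass, and $\nu$ by $|O|$.

\subsection{The Bundle Lemma}\label{ssec:bundle}

\begin{lemma}[Bundle Lemma]\label{lem:bundle}
Let $w:V\to\mathbb Z_{\ge0}$ have support $T$, and let $F_0\subseteq F_1\subseteq\dots\subseteq F_m$ be edge sets. Suppose that for each $i\ge1$ there is a partition $(S_i,Q_i,\Sbar_i)$ of $V$, with $|Q_i|\le k$, such that
\begin{itemize}
\item no edge of $F_{i-1}$ joins $S_i$ to $\Sbar_i$, and
\item $(V,F_i)-Q_i$ contains $K$ paths from $T\cap S_i$ to $T\cap\Sbar_i$ that use each vertex $v$ at most $\max\{1,w(v)\}$ times.
\end{itemize}
Then $mK\le16k(h+1)\,w(V)$.
\end{lemma}
\begin{proof}
Let $p=1/(2k)$ and $\omega(v)=\max\{1,w(v)\}$. Define $f(a)=\sum_{j=0}^h\min\{a,2^j\}$. This function is nondecreasing and subadditive, and $f(a)\le(h+1)a$. For integers $a,b\ge0$,
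\begin{equation}\label{eq:gain}
f(a)+f(b)-f(a+b)\ge\tfrac12\min\{a,b,K\}.
\end{equation}
Indeed, every summand contributes a nonnegative amount to the left side, and the largest $j\le h$ with $2^j\le\min\{a,b\}$, if there is one, contributes $2^j$.

\emph{The potential.} For an edge set $F$ and vertex sets $R\subseteq M$, put
\[
\val(F,M,R):=\sum_C f\bigl(\omega(C\cap R)\bigr),
\]
where $C$ ranges over the components of $(V,F)-(M\setminus R)$. Let $R$ contain each vertex of $M$ independently with probability $p$, and define
\[
\Psi(F):=\max_{M\supseteq T}\Bigl\{\mathbb E_R\bigl[\val(F,M,R)\bigr]-p(h+1)\,|M\setminus T|\Bigr\}.
\]
The choice $M=T$ shows that $\Psi\ge0$. The expectation is at most $p(h+1)(w(V)+|M\setminus T|)$, so $\Psi\le p(h+1)w(V)$. It thus suffices to prove that
\begin{equation}\label{eq:drop}
\Psi(F_{i-1})\ge\Psi(F_i)+\frac K{32k^2}.
\end{equation}

\emph{Adding the failures.} Write $(S,Q,\Sbar)$ for the $i$-th partition. Let $M$ attain the maximum for $F_i$, and put $M'=M\cup Q$. Sample $R'\subseteq M'$ and let $R=R'\cap M$. Set
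\[
G'=(V,F_{i-1})-(M'\setminus R'),\qquad G''=(V,F_i)-(M\setminus R),
\]
and $\Delta=\val(F_{i-1},M',R')-\val(F_i,M,R)$. The graph $G'$ is a subgraph of $G''$ and contains $R$. Hence $\Delta\ge0$ for every outcome, by monotonicity and subadditivity of $f$.

Suppose that $R'\cap Q=\emptyset$. Then every component of $G'$ lies within $S$ or within $\Sbar$. For a component $C$ of $G''$, let $a_C=\omega(C\cap R\cap S)$ and $b_C=\omega(C\cap R\cap\Sbar)$. Subadditivity and~\eqref{eq:gain} give
\[
\Delta\ge\sum_C\bigl(f(a_C)+f(b_C)-f(a_C+b_C)\bigr)\ge\tfrac12\sum_C\min\{a_C,b_C,K\}.
\]

\emph{The new paths.} Each of the $K$ paths avoids $Q$ and runs from $M\cap S$ to $M\cap\Sbar$. It therefore has a subpath from $M\cap S$ to $M\cap\Sbar$ with no internal vertex in $M$. Fix one such \emph{piece} per path. A piece \emph{survives} if both its ends are in $R$, in which case it lies in one component of $G''$.

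A vertex $v$ lies on at most $\omega(v)$ pieces, so a component $C$ contains at most $\min\{a_C,b_C,K\}$ surviving pieces. When $R'\cap Q=\emptyset$, it follows that $\Delta$ is at least half the number of surviving pieces. The probability that a given piece survives and $R'\cap Q=\emptyset$ is at least $p^2(1-p)^k\ge p^2/2$. Thus $\mathbb E[\Delta]\ge Kp^2/4$, and
\[
\Psi(F_{i-1})-\Psi(F_i)\ge\frac{Kp^2}4-kp(h+1)=\frac K{16k^2}-\frac{h+1}2\ge\frac K{32k^2}.
\]
This proves~\eqref{eq:drop}.
\end{proof}

\subsection{Counting the Trees}\label{ssec:trees}

\begin{lemma}\label{lem:trees}
At all times, $|\Tcal_r|\le4k\,y_r(V)/r$.
\end{lemma}
\begin{proof}
Call the set of non-root vertices of a tree its \emph{body}. For the analysis only, we give each tree of $\Tcal_r$ a multiplier in $[0,1]$. The \emph{load} of a vertex is the total multiplier of the trees whose body contains it. We maintain two invariants.
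\begin{enumerate}
\item[(I1)] Trees with a common root contribute at most $1$ to the load of any vertex.
\item[(I2)] Every load is at most $2k$.
\end{enumerate}
Every body has mass at least $r$, because masses never decrease. By (I2), the sum of all multipliers is therefore at most $2k\,y_r(V)/r$. It remains to show that planting $g$ trees increases this sum by at least $g/2$.

When trees are planted at scale $r$, we update the multipliers as follows.
\begin{enumerate}
\item[(i)] Set to zero the multiplier of each old tree whose root is outside $Q$ and has toll greater than $r/2$.
\item[(ii)] Multiply by $1-1/k$ the multiplier of each old tree whose body meets $Q$ or has toll greater than $r/2$.
\item[(iii)] Give each new tree multiplier $1$.
\end{enumerate}
A vertex $z$ is the root of at most $\capa_r(z)$ trees, so by~\eqref{eq:budget} rule (i) loses at most $2\Gamma$. By (I2) and~\eqref{eq:budget}, the trees in rule (ii) have total multiplier at most $2k\cdot k+2k\cdot2\Gamma$. So rule (ii) loses at most $2k+4\Gamma\le6\Gamma$. Since $g\ge16\Gamma$, the sum grows by at least $g-8\Gamma\ge g/2$.

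We check (I1). If the root $z$ of a new tree is also the root of an old tree, then $z$ is a terminal in $U_r$. By Lemma~\ref{lem:zone}(b), rule (i) has zeroed all old trees rooted at $z$. The new bodies are pairwise disjoint, so (I1) is preserved.

For (I2), only a vertex $u$ in a new body can gain load, and it gains exactly $1$. By Lemma~\ref{lem:zone}(c), every old tree through $u$ meets $Q$ or has toll greater than $r$. Such a tree has its root in $Q$, or it is subject to rule (i) or (ii). The trees rooted in $Q$ contribute some amount $x\le k$ to the old load of $u$, by (I1). Hence the new load is at most
\[
x+\Bigl(1-\frac1k\Bigr)(2k-x)+1=2k-1+\frac xk\le2k. \qedhere
\]
\end{proof}

\subsection{The Trapping Lemma}\label{ssec:trap}

\begin{lemma}[Trapping Lemma]\label{lem:trap}
In every round, every $s$-$t$ path $P$ in $H-Q$ satisfies
\[
\sum_r\frac{|V(P)\cap X_r|}{r}\ge1 .
\]
\end{lemma}
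\begin{proof}
We first assign sides to near vertices. If $v$ is $r$-near, then the $r$-terminals $z$ with $d_r(v,z)\le14r$ lie all in $S$ or all in $\Sbar$. Otherwise, two of them would be joined by a walk that violates~\eqref{eq:cross}. Call this set, $S$ or $\Sbar$, the \emph{$r$-side} of $v$.

If $v$ is both $r$-near and $(r/2)$-near, its two sides agree. Indeed, both terminals belong to $T_{r/2}$, and both $\lambda_r$ and $\lambda_{r/2}$ dominate $\tau_{r/2}$. So the terminals are joined by a walk $W$ with $|W|+\tau_{r/2}(W)\le14r+7r<65r/2$.

Let $P=(v_1,\dots,v_q)$, and suppose that the lemma fails for $P$. Call a position $i$ \emph{$r$-clean} if $v_i\notin X_{r'}$ for all scales $r'\le r$. We attribute properties of $v_i$ to the position $i$. The number of positions that are not $r$-clean is at most
\[
\sum_{r'\le r}|V(P)\cap X_{r'}|\le r\sum_{r'}\frac{|V(P)\cap X_{r'}|}{r'}<r .
\]
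So any $r$ consecutive positions include an $r$-clean one, and successive $r$-clean positions differ by at most $r$. Every $r$-clean position is $r$-near or $r$-free.

\begin{claim}\label{cl:descent}
If positions $i<j\le i+r$ are both $r$-clean and $r$-near, then they have the same $r$-side.
\end{claim}
\begin{proof}
Let $z_i,z_j\in T_r$ witness nearness. We use induction on the scale. For $r=1$, the terminals are joined through the edge $v_iv_j$ by a walk $W$ with $|W|+\tau_1(W)\le28$, and~\eqref{eq:cross} applies.

Let $r\ge2$, and consider the $(r/2)$-clean positions in $[i,j]$, which include $i$ and $j$. Suppose one of them, say $\ell$, is $(r/2)$-free. The subpaths from $v_\ell$ to $v_i$ and to $v_j$ have at most $r+1\le3r/2$ vertices each. Hence $d_{r/2}(v_\ell,v_i)\le2r$ and $d_{r/2}(v_\ell,v_j)\le2r$. So $z_i,z_j\in T_{r/2}$ are joined by a walk $W$ with
\[
|W|+\tau_{r/2}(W)\le14r+2r+2r+14r<65r/2 .
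\]
By~\eqref{eq:cross} at scale $r/2$, they lie on the same side.

Otherwise all these positions are $(r/2)$-near. Successive ones differ by at most $r/2$, so by induction they share an $(r/2)$-side. At $i$ and at $j$ this is also the $r$-side.
\end{proof}

Fix a scale $r\le q$. There is an $r$-clean position in $[1,2r]$. All such positions are too close to $s$ to be $r$-free, so they are $r$-near. By Claim~\ref{cl:descent} they have a common $r$-side $\sigma_r$.

Position $1$ is $1$-clean, so $s$ is $1$-near. Since $s$ is itself a $1$-terminal, $\sigma_1=S$. If $2r\le q$, some position in $[1,2r]$ is $2r$-clean and hence also $r$-clean. Its two sides agree, so $\sigma_{2r}=\sigma_r$.

Now let $r$ be the largest scale with $r\le q$. Then $q<2r$, so every $r$-clean position has $r$-side $S$. The same argument, started from $t\in\Sbar$, shows that every $r$-clean position has $r$-side $\Sbar$. This is a contradiction.
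\end{proof}

\subsection{Counting the Rounds}\label{ssec:rounds}

A superscript $i$ denotes the value of an object at the start of round $i$. We use $(1+1/r)^r\ge2$ in the following form. After $j$ raises of $y_r(u)$ whose additive terms are all at least $1/b$, and any number of other raises,
\begin{equation}\label{eq:growth}
y_r(u)\ge\frac rb\bigl(2^{j/r}-1\bigr).
\end{equation}
A vertex $u\in U_r^i$ has $y_r^i(u)<52\Gamma r$, since Step~2 did not apply. Taking $b=N$ shows that
\begin{equation}\label{eq:J}
|\{i:u\in U_r^i\}|\le rJ,\qquad\text{where }J:=1+\log(1+52\Gamma N)=O(\log N).
\end{equation}
Apply Lemma~\ref{lem:trap} in each round to an $s$-$t$ path inside $O$, and sum over the rounds. With~\eqref{eq:J}, this gives
\begin{equation}\label{eq:crude}
\nu\le\sum_{v\in O}\sum_r\frac{|\{i:v\in X_r^i\}|}r\le LJ\,|O| .
\end{equation}
Nothing so far has required $H$ to stay fixed between requests. The next lemma does.

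\begin{lemma}\label{lem:rounds}
If $H$ is fixed, then $\nu=O(\log N\cdot\log(k\log N))\cdot|O|$.
\end{lemma}
\begin{proof}
Let $B$ be the least power of two with $B\ge16\Gamma JL$. Then $\log B=O(\log(k\log N))$.

\emph{Good rounds.} We combine the failures and tolls of round $i$ into one function. Put $\varphi_r^i(u)=1$ for $u\in Q^i$, and $\varphi_r^i(u)=\lambda_r^i(u)/r$ otherwise. By~\eqref{eq:budget}, $\varphi_r^i(V)\le\Gamma+k\le2\Gamma$. For each scale $r$, collect the obstacles of all much coarser scales, over all rounds, in the function
\[
\zeta_r:=\sum_{r'\ge Br}\frac1{r'}\sum_{i=1}^{\nu}\varphi_{r'}^i ,
\qquad\text{so that}\qquad
\zeta_r(V)\le\frac{4\Gamma\nu}{Br}.
\]
Call round $i$ \emph{good} if $\zeta_r(U_r^i)<1/2$ for every $r$. By~\eqref{eq:J}, $\sum_i\zeta_r(U_r^i)\le rJ\,\zeta_r(V)\le4\Gamma J\nu/B$. Hence at most $8\Gamma JL\nu/B\le\nu/2$ rounds are not good.

Let $I(v,r)$ be the set of good rounds $i$ with $v\in X_r^i$, and let $m(v,r)=|I(v,r)|$. Applying Lemma~\ref{lem:trap} to the good rounds gives
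\[
\frac\nu2\le\sum_{v\in O}\sum_r\frac{m(v,r)}r .
\]
It now suffices to show that $\sum_r m(v,r)/r=O(\log N\log B)$ for every vertex $v$.

\emph{Robust balls.} Fix $v$, and call a scale $r$ \emph{active} if $m(v,r)\ge8r$. The other scales contribute at most $8L$ to the sum. For active $r$, let $D_r$ consist of $v$ and of every vertex joined to $v$ by a path $P$ of $H$ with
\[
|P|\le3r\qquad\text{and}\qquad\frac1{m(v,r)}\sum_{i\in I(v,r)}\varphi_r^i(P)\le\frac12 .
\]
For $i\in I(v,r)$, let $C_r^i$ be the component of $H[U_r^i]$ that contains $v$.

\begin{claim}\label{cl:contain}
If $r'\ge Br$ is active and $i\in I(v,r)$, then $C_r^i\subseteq D_{r'}$.
\end{claim}
\begin{proof}
Let $P$ be a shortest path in $H[C_r^i]$ from $v$ to some $u\in C_r^i$. Assign each vertex of $P$ to a center as in Lemma~\ref{lem:zone}(a). Two vertices assigned to the same center are joined in $H[C_r^i]$ by a path with fewer than $18r$ vertices. Since $P$ is shortest, each center is assigned at most $18r$ of its vertices. So $|P|\le18\Gamma r\le3r'$. Moreover, $m(v,r')\ge r'$ and round $i$ is good, so
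\[
\frac1{m(v,r')}\sum_{j\in I(v,r')}\varphi_{r'}^j(P)\le\zeta_r(P)\le\zeta_r(U_r^i)<\frac12 . \qedhere
\]
\end{proof}

\begin{claim}\label{cl:ratio}
Let $r$ be active, and suppose that $|C_r^i|\le b$ for all $i\in I(v,r)$. Then
\[
\frac{m(v,r)}r\le4\log\frac{832\,\Gamma\,b}{|D_r|}.
\]
\end{claim}
\begin{proof}
Write $m=m(v,r)$ and $I=I(v,r)$. We first show that each $u\in D_r$ lies in $C_r^i$ for at least $m/2$ rounds $i\in I$. This is clear for $u=v$. Otherwise, let $P$ witness that $u\in D_r$. By Markov's inequality, $\varphi_r^i(P)<1$ in at least $m/2$ rounds of $I$. In each of them $P$ avoids $Q^i$ and has toll less than $r$, so $v$ reaches all of $P$ and $u\in C_r^i$.

In each such round, $y_r(u)$ is raised with an additive term of at least $1/b$. At least $m/4-1\ge m/8$ of these rounds are preceded by at least $m/4$ others. At their start, \eqref{eq:growth} and $m\ge8r$ give $y_r(u)\ge\frac r{2b}2^{m/(4r)}$. Summing over $u\in D_r$,
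\[
|D_r|\cdot\frac m8\cdot\frac r{2b}\,2^{m/(4r)}\le\sum_{i\in I}y_r^i(U_r^i)<52\Gamma r\,m .
\]
Rearranging proves the claim.
\end{proof}

\emph{Telescoping.} Split the active scales into $\log B$ classes according to $\log r$ modulo $\log B$. Let $r_1<\dots<r_\ell$ be one class, so that $r_{j+1}\ge Br_j$. By Claim~\ref{cl:contain}, we may apply Claim~\ref{cl:ratio} to $r_j$ with $b=|D_{r_{j+1}}|$ when $j<\ell$. For $r_\ell$ we take $b=N$. The ratios telescope, and
\[
\sum_{j=1}^{\ell}\frac{m(v,r_j)}{r_j}\le4\ell\log(832\Gamma)+4\log N .
\]
Adding up the classes and the inactive scales, we obtain
\[
\sum_r\frac{m(v,r)}r\le8L+4L\log(832\Gamma)+4\log B\log N=O(\log N\log B). \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unit}}

\paragraph{Cost.}
The endpoints of all requests lie in $O$. By Lemma~\ref{lem:trees} and~\eqref{eq:mass}, there are at most $(4k+1)\cdot53\Gamma\nu/r$ tokens at scale $r$, plus at most $|O|$ more at scale $1$. Summing over the scales from $r$ upward,
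\[
w_r(V)=O(k\Gamma\nu/r)\quad\text{for }r\ge2,\qquad w_1(V)=O(k\Gamma\nu+|O|).
\]
Fix $r$, and let $w$ be the final value of $w_r$. Tokens are never removed, so every purchased $r$-bundle respects the capacities $\max\{1,w\}$ and has its ends in the support of $w$. Apply Lemma~\ref{lem:bundle}, taking $F_{i-1}$ to be the purchased set just before the $i$-th $r$-bundle and $F_m$ to be the final purchased set.

It shows that the $r$-bundles consist of at most $16k(h+1)w_r(V)$ paths, each with fewer than $65r$ edges. Summing over all scales,
\[
|F|=O\bigl(k^2h\,\Gamma L\,\nu+kh\,|O|\bigr)=O\bigl(k^4\log^2k\cdot\log N\cdot\nu+k\log k\cdot|O|\bigr).
\]
Lemma~\ref{lem:rounds} gives the first bound of the theorem, and~\eqref{eq:crude} gives the second.

\paragraph{Feasibility and running time.}
By~\eqref{eq:crude} there are at most $LJN$ rounds. By Lemmas~\ref{lem:trees} and~\ref{lem:bundle}, the numbers of Plant and Buy steps are then polynomial in $N$ as well. So the loop ends for every request, and it ends only when the request is served. The masses are rationals of polynomial bit length, so each iteration takes polynomial time. \qed

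\section{General Costs and Connectivity Demands}\label{sec:general}

\subsection{From Unit Costs to OFTC}\label{ssec:costs}

Let $m=\max\{|E|,2\}$, and buy all edges of cost zero. The \emph{distance} of a request $(s,t,Q)$ is the cost of a cheapest $s$-$t$ path in $G-Q$. Requests of distance zero are already served, and we ignore them.

We work in phases. Phase $j$ begins with a request of some distance $\Delta_j>0$. It lasts as long as the requests have distance at most $m\Delta_j$. Let $\OPT_j$ be the optimum for the requests of this phase. The edges of cost at most $m\Delta_j$ serve all of them, so
\[
\Delta_j\le\OPT_j\le\min\{\OPT,\ m^2\Delta_j\}.
\]
Also $\Delta_{j+1}>m\Delta_j$, so $\sum_j\Delta_j\le2\,\OPT$. Except in the last two phases, $\OPT_j\le\Delta_{j+2}$. Therefore $\sum_j\OPT_j\le4\,\OPT$.

In phase $j$, we form a graph $H$ as follows. Delete the edges of cost greater than $m^2\Delta_j$, and replace every other edge $e$ by a path with $\lceil m\,c(e)/\Delta_j\rceil+1$ internal vertices. Then $H$ has $\poly(n)$ vertices. The failure of a retained edge is modeled by the failure of one of its internal vertices. An optimal solution for the phase uses no deleted edge, and the vertices on its subdivided edges form a valid set $O$ with
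\[
|O|\le\frac{m\,\OPT_j}{\Delta_j}+4m\le\frac{5m\,\OPT_j}{\Delta_j}.
\]

Run a fresh copy of the algorithm of Theorem~\ref{thm:unit} on $H$, and buy an edge of $G$ once its whole path has been bought in $H$. A path of $H$ between original vertices traverses subdivided edges completely, so every request is served in $G$. If the algorithm buys at most $\alpha|O|$ edges of $H$, we pay at most $(\Delta_j/m)\,\alpha|O|\le5\alpha\,\OPT_j$. The total over all phases is at most $20\alpha\,\OPT$. This proves Theorem~\ref{thm:main} for OFTC.

\subsection{From OFTC to SNDP: Proof of Theorem~\ref{thm:main}}\label{ssec:sndp}

By Menger's theorem, a graph has $\rho$ internally vertex-disjoint $s$-$t$ paths if and only if $s$ and $t$ cannot be separated by deleting fewer than $\rho$ edges and vertices other than $s,t$. On a demand $(s,t,\rho)$, we use maximum flow to look for such a separating set $Q$ in the purchased graph. As long as one exists, we pass the request $(s,t,Q)$ to the OFTC algorithm.

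Each request forces the purchase of a new edge, so there are at most $|E|$ requests in all. Every feasible VC-SNDP solution serves all of them. The requests depend on the algorithm's earlier purchases, but its guarantee holds for every sequence. The competitive ratio therefore carries over.

For edge connectivity, restrict $Q$ to edges. For element connectivity, restrict $Q$ to edges and to the vertices that are allowed to fail. \qed

\subsection{Unknown Graphs: Proof of Theorem~\ref{thm:unknown}}

Maintain a bound $M$ on the number of edges seen so far, starting from $M=k$. When the bound is exceeded, square it until it is valid again and restart, keeping all purchases. Between restarts, run the reduction of Section~\ref{ssec:costs} with $M$ in place of $m$. Ignore isolated vertices, buy zero-cost edges as they appear, and add subdivided edges to $H$ as they appear.

The inequalities of Section~\ref{ssec:costs} still hold, with distances measured when a request arrives. The graph $H$ never has more than $N=\poly(M)$ vertices. By the second bound of Theorem~\ref{thm:unit}, the cost incurred for one value of $M$ is $O(k^4\log^2k\cdot\log^3M)\cdot\OPT$. These bounds grow geometrically, and the last $M$ is at most $n^4$. The reduction of Section~\ref{ssec:sndp} applies unchanged. \qed

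\section{Open Questions}\label{sec:open}

\begin{enumerate}
\item Is there an $O(\log n)$-competitive algorithm for every fixed $k$? Our main remaining loss is that a round raises all $L$ scales, although the optimum may be trapped at only one of them.
\item Can the dependence on $k$ be made linear? In particular, the third question of~\cite{LMT} asks for a deterministic polynomial-time ratio of $O((k+\log n)\log n)$ for augmentation by one, and our bound does not reach it.
\item Does the method extend to vertex costs? Subdivision is not available there, and the problem contains online set cover.
\end{enumerate}

\begin{thebibliography}{99}
\small
\bibitem{ASZ} D.~Adjiashvili, S.~Stiller, and R.~Zenklusen. Bulk-robust combinatorial optimization. \emph{Math. Program.}, 149, 2015.
\bibitem{AAABN} N.~Alon, B.~Awerbuch, Y.~Azar, N.~Buchbinder, and J.~Naor. A general approach to online network optimization problems. \emph{ACM Trans. Algorithms}, 2(4), 2006.
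\bibitem{BC} P.~Berman and C.~Coulston. On-line algorithms for Steiner tree problems. In \emph{STOC}, 1997.
\bibitem{BP} G.~Bodwin and S.~Patel. A trivial yet optimal solution to vertex fault tolerant spanners. In \emph{PODC}, 2019.
\bibitem{CJ} C.~Chekuri and R.~Jain. Approximation algorithms for network design in non-uniform fault models. arXiv:2403.15547, 2024.
\bibitem{CK} J.~Chuzhoy and S.~Khanna. An $O(k^3\log n)$-approximation algorithm for vertex-connectivity survivable network design. In \emph{FOCS}, 2009.
\bibitem{DEHLS} S.~Dehghani, S.~Ehsani, M.~Hajiaghayi, V.~Liaghat, and S.~Seddighin. Greedy algorithms for online survivable network design. In \emph{ICALP}, 2018.
\bibitem{DK} M.~Dinitz and R.~Krauthgamer. Fault-tolerant spanners: better and simpler. In \emph{PODC}, 2011.
\bibitem{FRT} J.~Fakcharoenphol, S.~Rao, and K.~Talwar. A tight bound on approximating arbitrary metrics by tree metrics. \emph{J. Comput. Syst. Sci.}, 69(3), 2004.
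\bibitem{GHL} M.~Garg, F.~Hommelsheim, and A.~Lindermayr. Optimal online weighted connectivity augmentation. arXiv:2610.42046, 2026.
\bibitem{GS} M.~Garg and A.~Subramanian. Online connectivity augmentation. arXiv:2606.18160, 2026.
\bibitem{GKR} A.~Gupta, R.~Krishnaswamy, and R.~Ravi. Online and stochastic survivable network design. \emph{SIAM J. Comput.}, 41(6), 2012.
\bibitem{HS} M.~Hajiaghayi and S.~Seddighin. Online survivable network design with arbitrarily small connectivity loss. arXiv:2611.16521, 2026.
\bibitem{HLMT} G.~Hoppenworth, Y.~Long, S.~Mahabadi, and J.~Tarnawski. Hardness of online directed Steiner network. arXiv:2609.22605, 2026.
\bibitem{IW} M.~Imase and B.~M. Waxman. Dynamic Steiner tree problem. \emph{SIAM J. Discrete Math.}, 4(3), 1991.
\bibitem{LN} Y.~Lando and Z.~Nutov. Inapproximability of survivable networks. \emph{Theor. Comput. Sci.}, 410, 2009.
\bibitem{LMT} Y.~Long, S.~Mahabadi, and J.~Tarnawski. Online vertex connectivity augmentation. arXiv:2611.15669, 2026.
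\bibitem{NPS} J.~Naor, D.~Panigrahi, and M.~Singh. Online node-weighted Steiner tree and related problems. In \emph{FOCS}, 2011.
\bibitem{NUW} J.~Naor, S.~W. Umboh, and D.~P. Williamson. Tight bounds for online weighted tree augmentation. \emph{Algorithmica}, 84, 2022.
\end{thebibliography}

\end{document}
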